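\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\halo}{halo}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{Coarse amenability by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coarse amenability, exact spaces, expanders, large scale paracompactness, Property A}

\begin{document}

\begin{abstract}
Cencelj, Dydak, and Vavpeti\v c proved that large scale paracompactness, Property A, and coarse amenability coincide for coarsely doubling metric spaces. We give a short, self-contained proof. Its main step is a majority vote that turns Property A into coarse amenability in an arbitrary metric space. The same vote shows that every exact space is large scale paracompact. Doubling is used just once, to round real numbers to integers, and an example shows that this step fails for general spaces.
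\end{abstract}

\maketitle

\section{Introduction}

Property A of G.~Yu \cite{Yu} compares nearby points of a metric space two at a time. Coarse amenability, introduced by Cencelj, Dydak, and Vavpeti\v c \cite{CDV}, compares all points of a ball at once. The central theorem of \cite{CDV} (Theorem 6.4 there) says that for coarsely doubling spaces both conditions are equivalent to large scale paracompactness. The aim of this paper is a simpler proof of that theorem.

The known way to pass from pairs to balls is to add up the errors over the points of a ball. It is used in \cite{CDV}, and also by Brodzki, Niblo, \v Spakula, Willett, and Wright \cite[Proposition 3.2]{BNSWW} for the related concept of uniform local amenability. It needs a bound on the cardinalities of balls. One must therefore move to a subspace of bounded geometry and know that the properties involved are coarse invariants. In \cite{CDV} the link with large scale paracompactness goes through two further results, Theorems 4.9 and 5.13, which rest on large scale weak paracompactness and on contractions and expansions of partitions of unity.

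We apply Property A twice instead. The first application gives each point a jury of nearby points. The second gives each juror a finite set, and the jury keeps the elements approved by a majority. All juries in a ball nearly coincide with the jury of its center, so a clear verdict at the center is the verdict on the whole ball, however many points it has. The theorem then becomes a cycle of three short constructions on the given space. It needs no coarse invariance, no weak paracompactness, and no reformulation of the definitions.

The method also determines, for arbitrary metric spaces, the relations among the five concepts compared in the introduction of \cite{CDV}:
$$
\begin{array}{c}
\text{coarse amenability}\iff\text{strong Property A}\iff\text{Property A}\\[3pt]
\Downarrow\\[3pt]
\text{large scale paracompactness}\iff\text{exactness.}
\end{array}
$$
The vertical arrow cannot be reversed.

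Of the three constructions, our contribution is the vote (\ref{Vote}). The stability of a majority taken with respect to slowly varying measures is familiar in computer science, for instance as randomized smoothing \cite{CRK}; we know of no earlier application to Property A. The second construction (\ref{Normalize}) is a shortened form of \cite[Proposition 6.3]{CDV}. The third (\ref{Round}) is the rounding of Higson and Roe \cite[Lemma 3.5]{HR} (see also \cite[Theorem 1.2.4]{Notes} and \cite[Proposition 2.10]{DG}), preceded by a merging of coordinates as in \cite[Theorem 5.13]{CDV}. All three are proved in full.

\subsection{Organization of the paper}
Section \ref{Basic} collects the definitions. Section \ref{Main} contains the whole proof of the theorem and uses no outside results.

The remaining sections are supplements. In Section \ref{Para} we show that exact spaces are large scale paracompact but need not have Property A. In Section \ref{Exp} we show that the three classes of coarsely non-amenable spaces treated in \cite{CDV} fail Property A, whether or not they have bounded geometry.

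\section{Basic concepts}\label{Basic}

Throughout, $X$ is a metric space, balls are open, $B(E,r)=\bigcup_{x\in E}B(x,r)$, and $\mathbb N=\{0,1,2,\ldots\}$. The symbol $\|\cdot\|$ denotes the $l_1$-norm.

\subsection{Covers and finite sets}
A cover is an indexed family $\mathcal U=\{U_v\}_{v\in V}$. It is \textbf{uniformly bounded} if the diameters of its members have a common finite bound. The \textbf{horizon} of $E\subset X$ is
$$\hor(E,\mathcal U)=\{v\in V\mid U_v\cap E\ne\emptyset\}.$$
Thus members are counted by their indices, as in the proofs of \cite[6.2--6.4]{CDV}.

\begin{Definition}[\cite{CDV}]\label{CADef}
$X$ is \textbf{coarsely amenable} if, given $s>r>0$ and $\epsilon>0$, some uniformly bounded cover $\mathcal U$ satisfies
$$(1-\epsilon)\,|\hor(B(x,s),\mathcal U)|<|\hor(B(x,r),\mathcal U)|$$
for all $x\in X$, both horizons being finite.
\end{Definition}

\begin{Definition}[\cite{Yu}]
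An \textbf{$(R,\epsilon)$-family of radius $S$} consists of non-empty finite sets $A(x)\subset B(x,S)\times\mathbb N$, $x\in X$, such that
$$|A(x)\triangle A(y)|<\epsilon\,|A(x)\cap A(y)|\quad\text{whenever } d(x,y)<R.$$
$X$ has \textbf{Property A} if for all $R,\epsilon>0$ it has an $(R,\epsilon)$-family of some finite radius.
\end{Definition}

\begin{Definition}[\cite{CDV}]\label{DoublingDef}
$X$ is \textbf{coarsely doubling} if for each sufficiently large $r$ there is $n(r)\in\mathbb N$ such that $n(r)$ balls of radius $r$ suffice to cover any ball of radius $2r$.
\end{Definition}

\subsection{Partitions of unity}
A \textbf{partition of unity} is a function $f:X\to l_1(V)$ whose values are non-negative vectors of norm $1$. Its \textbf{carriers} are the sets $\{x\mid f(x)(v)>0\}$, $v\in V$. We say that $f$\\
a. is \textbf{cobounded} if its carriers are uniformly bounded,\\
b. is \textbf{simplicial} if each $f(x)$ has finite support,\\
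c. is \textbf{barycentric} if each $f(x)$ equals $u_A:=\chi_A/|A|$ for a finite non-empty $A\subset V$,\\
d. has \textbf{$(R,\epsilon)$-variation} if $d(x,y)<R$ implies $\|f(x)-f(y)\|<\epsilon$,\\
e. is \textbf{$(\epsilon,\epsilon)$-Lipschitz} if $\|f(x)-f(y)\|\le\epsilon\, d(x,y)+\epsilon$ for all $x,y$.

\begin{Definition}[\cite{DG}, \cite{CDV1}, \cite{CDV}]
$X$ is \textbf{exact} if for all $R,\epsilon>0$ it has a cobounded partition of unity of $(R,\epsilon)$-variation.

$X$ is \textbf{large scale paracompact} if for all $\epsilon>0$ it has a cobounded, simplicial, $(\epsilon,\epsilon)$-Lipschitz partition of unity such that each $\frac1\epsilon$-ball lies in a carrier. If these partitions can be chosen barycentric, $X$ has \textbf{strong Property A}.
\end{Definition}

\begin{Observation}\label{Variation}
An $(\epsilon,\epsilon)$-Lipschitz partition of unity has $(R,\epsilon R+\epsilon)$-variation, so large scale paracompact spaces are exact. A partition of unity of $(\frac2\epsilon,\epsilon)$-variation is $(\epsilon,\epsilon)$-Lipschitz, since its values are at most $2$ apart.
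\end{Observation}

Summing the identity $|a-b|=a+b-2\min(a,b)$ over all coordinates gives
\begin{equation}\label{Uniform}
\|u_A-u_B\|=2-\frac{2\,|A\cap B|}{\max(|A|,|B|)}\le\frac{2\,|A\triangle B|}{\max(|A|,|B|)}.
\end{equation}

\section{Coarse amenability}\label{Main}

We now prove the three implications that make up the theorem. The first two hold in every metric space.

\begin{Proposition}\label{Vote}
Property A implies coarse amenability.
\end{Proposition}

\begin{proof}
Let $s>r>0$ and $0<\epsilon<1$. Choose an $(s,\frac18)$-family $J$, of radius $S$, and then an $(S,\frac\epsilon4)$-family $A$, of radius $T$. For $y\in X$ and $v\in X\times\mathbb N$ put
$$p(y)=\frac1{|J(y)|}\sum_{(z,k)\in J(y)}\chi_{A(z)},\qquad U_v=\{y\in X\mid p(y)(v)>\tfrac12\}.$$
The family $\mathcal U=\{U_v\}$ is uniformly bounded, as $U_{(a,l)}\subset B(a,S+T)$.

Fix $x\in X$ and consider the set of disputed indices
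$$D=\{v\mid |p(x)(v)-\chi_{A(x)}(v)|\ge\tfrac14\}.$$
Since $p(x)$ is an average of functions $\chi_{A(z)}$ with $d(x,z)<S$, we have $\|p(x)-\chi_{A(x)}\|<\frac\epsilon4|A(x)|$. Hence $|D|<\epsilon|A(x)|$.

For $y\in B(x,s)$ and any $v$, \eqref{Uniform} gives
$$|p(y)(v)-p(x)(v)|\le\|u_{J(y)}-u_{J(x)}\|<\tfrac14.$$
If $v\notin D$, then $|p(y)(v)-\chi_{A(x)}(v)|<\frac12$, so $y\in U_v$ exactly when $v\in A(x)$. Writing $E=A(x)\cup D$, we get
$$E\setminus D\subset\hor(x,\mathcal U)\subset\hor(B(x,r),\mathcal U)\subset\hor(B(x,s),\mathcal U)\subset E.$$
The set $E$ is finite and $|E\setminus D|>(1-\epsilon)|E|>0$. Thus $\mathcal U$ covers $X$ and satisfies \ref{CADef}.
\end{proof}

\begin{Proposition}\label{Normalize}
Coarse amenability implies strong Property A, and hence large scale paracompactness.
\end{Proposition}

\begin{proof}
Given $0<\epsilon<1$, put $r=\frac2\epsilon$ and take a cover $\mathcal U$ as in \ref{CADef} for the radii $r,2r$ and the error $\frac\epsilon2$. Let $H(x)=\hor(B(x,2r),\mathcal U)$ and $f(x)=u_{H(x)}$. The carriers of $f$ are the sets $B(U_v,2r)$. They are uniformly bounded, and each $2r$-ball lies in one of them.

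If $d(x,y)<r$, then $H(x)\cap H(y)$ contains the horizons of both $B(x,r)$ and $B(y,r)$. Therefore $|H(x)\cap H(y)|>(1-\frac\epsilon2)\max(|H(x)|,|H(y)|)$, and $\|f(x)-f(y)\|<\epsilon$ by \eqref{Uniform}. By \ref{Variation}, $f$ is $(\epsilon,\epsilon)$-Lipschitz.
\end{proof}

\begin{Proposition}\label{Round}
An exact, coarsely doubling space has Property A.
\end{Proposition}

\begin{proof}
Fix $\rho$ such that \ref{DoublingDef} applies to all $r\ge\rho$, and let $Y\subset X$ be a maximal set whose points are at least $2\rho$ apart. Then $B(Y,2\rho)=X$. A $\rho$-ball contains at most one point of $Y$, so a $2^k\rho$-ball contains at most $n(\rho)n(2\rho)\cdots n(2^{k-1}\rho)$ of them.

Given $R,\epsilon>0$, put $\delta=\frac{\epsilon}{2+2\epsilon}$ and take a cobounded partition of unity $f:X\to l_1(V)$ of $(R,\delta)$-variation. Discard the indices with empty carrier. Choose $\alpha(v)\in Y$ within $2\rho$ of a point of the carrier of $v$, and put
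$$g(x)(z)=\sum_{\alpha(v)=z}f(x)(v).$$
By the triangle inequality, the partition of unity $g$ has $(R,\delta)$-variation. There are $S$ and $m$, independent of $x$, such that $\supp g(x)$ lies in $Y\cap B(x,S)$ and so has at most $m$ points. Choose $N>2m/\delta$ and let
$$A(x)=\{(z,k)\in Y\times\mathbb N\mid k<N\cdot g(x)(z)\}\subset B(x,S)\times\mathbb N.$$
Over each $z$ this set is an initial segment of $\mathbb N$ of length $\lceil N\cdot g(x)(z)\rceil$. Hence $N\le|A(x)|<\infty$, and $d(x,y)<R$ implies
$$|A(x)\triangle A(y)|\le N\|g(x)-g(y)\|+2m<2\delta N.$$
In that case $|A(x)\cap A(y)|>(1-2\delta)N$. Since $\frac{2\delta}{1-2\delta}=\epsilon$, $A$ is an $(R,\epsilon)$-family.
\end{proof}

\begin{Theorem}[{\cite[Theorem 6.4]{CDV}}]\label{MainTheorem}
If $X$ is coarsely doubling, then each of the following implies the other two:\\
a. $X$ is large scale paracompact,\\
b. $X$ has Property A,\\
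c. $X$ is coarsely amenable.
\end{Theorem}

\begin{proof}
a)$\implies$b) follows from \ref{Variation} and \ref{Round}, b)$\implies$c) is \ref{Vote}, and c)$\implies$a) is \ref{Normalize}.
\end{proof}

\begin{Remark}
The theorem remains true for \textbf{large scale finitistic} spaces. These are the spaces that have, for each $r$, a uniformly bounded cover of bounded multiplicity such that every $r$-ball lies in one of its members. Only the choice of $\alpha$ in \ref{Round} changes. Take such a cover $\{W_t\}$ by non-empty sets, of multiplicity at most $m$, with the carrier of each $v$ contained in some $W_{t(v)}$. Pick $a_t\in W_t$, let $Y$ be the set of these points, and put $\alpha(v)=a_{t(v)}$. Then $\supp g(x)\subset\{a_t\mid x\in W_t\}$, which provides $S$ and $m$. Since the cycle passes through strong Property A, this also proves \cite[Theorem 5.13]{CDV}.
\end{Remark}

\begin{Corollary}
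Property A, strong Property A, and coarse amenability are equivalent for all metric spaces.
\end{Corollary}

\begin{proof}
By \ref{Vote} and \ref{Normalize}, it remains to derive Property A from strong Property A. This is the relabeling in \cite[Proposition 3.6]{CDV}. Let $x\mapsto u_{H(x)}$ be cobounded and of $(R,2\delta)$-variation, with $\delta<1$ and non-empty carriers. By the equality in \eqref{Uniform}, $d(x,y)<R$ implies $|H(x)\triangle H(y)|<\frac{2\delta}{1-\delta}|H(x)\cap H(y)|$. Pick $x_v$ in the carrier of $v$. Each point is picked finitely many times, so there is an injection $v\mapsto(x_v,k_v)\in X\times\mathbb N$. It turns $H$ into an $(R,\frac{2\delta}{1-\delta})$-family of finite radius.
\end{proof}

\section{Large scale paracompactness}\label{Para}

This section completes the diagram of the Introduction. The first result removes large scale weak paracompactness from the hypotheses of \cite[Theorem 4.9]{CDV} and gives positive answers to Problems 4.7 and 5.1 of that paper.

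\begin{Theorem}\label{ExactPara}
Every exact metric space is large scale paracompact.
\end{Theorem}

\begin{proof}
The partitions of unity provided by exactness may be assumed simplicial: approximate each value by a probability vector supported on a finite subset of its support.

Let $0<\epsilon<1$ and $r=\frac2\epsilon$. Choose a simplicial partition of unity $w:X\to l_1(W)$ of $(r,\frac14)$-variation whose carriers are non-empty and of diameter less than some $S\ge r$. Pick $z_j$ in the carrier of each $j\in W$. Next choose a simplicial partition of unity $f:X\to l_1(V)$ of $(S,\frac\epsilon4)$-variation with uniformly bounded carriers $C_v$. Put
$$p(y)=\sum_{j\in W}w(y)(j)\,\chi_{\supp f(z_j)},\qquad U_v=\{y\mid p(y)(v)>\tfrac12\}\subset B(C_v,S).$$
Each $p(y)$ has finite support, so $\mathcal U=\{U_v\}$ is point-finite. For every $x$,
$$\sum_v f(x)(v)\,\bigl(1-p(x)(v)\bigr)\le\sum_j w(x)(j)\,\|f(x)-f(z_j)\|<\tfrac14,$$
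so $p(x)(v)>\frac34$ for some $v$. As $|p(y)(v)-p(x)(v)|\le\|w(y)-w(x)\|$, it follows that $B(x,r)\subset U_v$.

Now $g(x)=(1-\frac\epsilon4)f(x)+\frac\epsilon4\,u_{\hor(x,\mathcal U)}$ is a simplicial partition of unity of $(r,\epsilon)$-variation, so it is $(\epsilon,\epsilon)$-Lipschitz. Its carriers $C_v\cup U_v\subset B(C_v,S)$ are uniformly bounded, and each $r$-ball lies in one of them.
\end{proof}

To show that \ref{MainTheorem} needs some hypothesis on $X$, we use Lebesgue's covering theorem \cite[Chapter IV]{HW}: if no member of a finite closed cover of an $n$-cube meets two opposite faces, then some point lies in at least $n+1$ members. The example is assembled from variants of the combinatorial horoballs of Groves and Manning \cite{GM}.

\begin{Proposition}
There is a countable connected graph that is large scale paracompact and does not have Property A.
\end{Proposition}

\begin{proof}
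For $n\ge2$ let $X_n$ have vertex set $\mathbb Z^n\times\mathbb N$. Join $(a,k)$ to $(a,k+1)$ by a vertical edge, and to $(b,k)$ by a horizontal edge if $0<|a-b|_\infty\le n^k$. Form $X$ by gluing the vertices $(0,0)$ of all $X_n$ into one vertex $o$.

\textbf{Claim 1}: $X$ is exact, and hence large scale paracompact by \ref{ExactPara}.

The formula $\tau_L(t)(j)=\max(0,1-|t/L-j|)$ defines a $\frac2L$-Lipschitz partition of unity $\mathbb R\to l_1(\mathbb Z)$. Fix an integer $L\ge1$. On $X_n$ write $M_j=n^{(j+2)L}$ and define
$$f(a,k)(n,j,v)=\tau_L(k)(j)\prod_{i=1}^n\tau_{M_j}(a_i)(v_i),\qquad j\in\mathbb N,\ v\in\mathbb Z^n.$$
At $(0,0)$ all the mass sits on the index $(n,0,0)$. Identifying these indices for all $n$ gives a partition of unity $f$ on $X$.

Along a vertical edge $f$ changes by at most $\frac2L$. If $\tau_L(k)(j)>0$, then $k+1\le(j+1)L$ and so $2n\cdot n^k/M_j\le2n^{-L}\le\frac2L$. Thus the same bound holds along horizontal edges, and $f$ is $\frac2L$-Lipschitz. In $X_n$ the carrier of $(n,j,v)$ lies within distance $3L$ of the vertex $(M_jv,(j+2)L)$, and the carriers that were merged all contain $o$. Hence $f$ is cobounded. As $L$ is arbitrary, $X$ is exact.

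\textbf{Claim 2}: $X$ does not have Property A.

Otherwise \ref{Vote} gives a cover $\mathcal U$, with diameters at most some integer $D\ge1$, such that $h(x):=|\hor(B(x,2),\mathcal U)|$ is finite and less than $2|\hor(x,\mathcal U)|$ for all $x$. Then $h(y)\le2h(x)$ for adjacent $x,y$, and so $h(x)\le2^{d(o,x)}h(o)$.

Let $n>D$ and $Q=[0,n^{D+1}]^n$. Identify each lattice point $a\in Q$ with $(a,0)\in X_n$. These vertices lie within distance $2D+3$ of $o$. Those on opposite faces are more than $D$ apart, because a path in $X_n$ of length at most $D$ starting at level $0$ changes each coordinate by at most $Dn^D<n^{D+1}$.

Let $F_v$ be the set of $t\in Q$ such that $|t-a|_\infty\le\frac12$ for some lattice point $a$ of $Q$ lying in $U_v$. The non-empty $F_v$ form a finite closed cover of $Q$, and none meets two opposite faces. So $n+1$ of them share a point. The corresponding lattice points are pairwise equal or adjacent, and for any one of them, say $a$,
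$$n+1\le h(a)\le2^{2D+3}h(o).$$
This fails for large $n$.
\end{proof}

\section{Expanders and Property A}\label{Exp}

By \ref{Vote}, every obstruction to coarse amenability is an obstruction to Property A. We apply this to the counting arguments of \cite[Section 7]{CDV}, which we give in condensed form.

Let $\{G_n\}$ be a sequence of finite connected graphs with $|G_n|\to\infty$. In their \textbf{coarse disjoint union} each $G_n$ keeps its graph metric, and points of $G_i$ and $G_j$, $i\ne j$, are at distance $\diam G_i+\diam G_j$. For $A\subset G_n$, let $\halo(A)$ be the set of vertices of $G_n\setminus A$ adjacent to $A$. Following \cite{CDV}, call the sequence \textbf{expander light} if for some $c>0$ every uniformly bounded sequence of sets $A_n\subset G_n$ satisfies $|\halo(A_n)|\ge c|A_n|$ infinitely often.

\begin{Theorem}\label{Light}
The coarse disjoint union of an expander light sequence is not coarsely amenable and does not have Property A.
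\end{Theorem}

\begin{proof}
By \ref{Vote}, either property gives a uniformly bounded cover $\mathcal U$ with finite horizons satisfying $|\hor(B(x,2),\mathcal U)|<(1+c)|\hor(x,\mathcal U)|$ for all $x$. Fix $n$ and put $E_v=U_v\cap G_n$. Then
$$\sum_v|E_v\cup\halo(E_v)|\le\sum_{x\in G_n}|\hor(B(x,2),\mathcal U)|<(1+c)\sum_v|E_v|.$$
So for every $n$ some $A_n=E_v$ has $|\halo(A_n)|<c|A_n|$, a contradiction.
\end{proof}

\begin{Corollary}
The conclusion of \ref{Light} holds in each of the following cases:\\
a. the $G_n$ are expanders: for some $k,\eta>0$ all degrees are at most $k$, and at least $\eta|A|$ edges leave each $A\subset G_n$ with $|A|\le|G_n|/2$;\\
b. all degrees are at least $3$ and the girth of $G_n$ tends to infinity;\\
c. $G_n$ is the Cayley graph of a product of $n$ non-trivial finite groups with respect to the union of generating sets of the factors.
\end{Corollary}

\begin{proof}
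Let $A\subset G_n$ be non-empty and of diameter at most $D\in\mathbb N$, with $n$ large in terms of $D$. It suffices to bound $|\halo(A)|/|A|$ from below by a positive constant independent of $D$.

a. Here $|A|\le(k+1)^D\le|G_n|/2$, so $|\halo(A)|\ge\frac\eta k|A|$.

b. The vertices within distance $D+1$ of a point $a_0\in A$ span a tree, which we root at $a_0$. Each point of $A$ has at least two children, so $|A\cup\halo(A)|\ge2|A|$.

c. Translate $A$ so that it contains the identity. Each $a\in A$ has at least $n-D$ neighbors obtained by putting a generator into a trivial coordinate. Such a neighbor has at most $D+1$ non-trivial coordinates, so it arises from at most $D+1$ points of $A$. Thus $|A\cup\halo(A)|\ge\frac{n-D}{D+1}|A|\ge2|A|$.
\end{proof}

\begin{Remark}
Failure of Property A in case a) is well known; see \cite{KW} for a direct proof. Case b) with bounded degrees is due to Willett \cite{Girth}, and case c) for powers of one group is due to Nowak \cite{Nowak}. Nowak's spaces lack bounded geometry, so the argument of \cite{CDV} gave only their coarse non-amenability. Together with \ref{Vote}, it shows that they fail Property A as well.
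\end{Remark}

\end{document}
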